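\documentclass[12pt]{amsart}

\usepackage{amsfonts, amsthm, amsmath, amssymb, enumerate}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{A short proof of the sharp Dirac--Erd\H{o}s type bound for large graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For an integer $k\geq 2$, let $h_k(G)$ and $\ell_k(G)$ count the vertices of a graph $G$ whose degrees are at least $2k$ and at most $2k-2$, respectively. Kierstead, Kostochka and McConvey proved that $h_k(G)-\ell_k(G)\geq 2k$ forces $k$ disjoint cycles once $G$ has $19k$ vertices. We give a short proof of their theorem, with $18k$ in place of $19k$. The proof deletes triangles one at a time while tracking a single degree sum. It needs no exchange argument and no earlier theorem on disjoint cycles.
\end{abstract}

\maketitle

{\small Mathematics Subject Classification: 05C35, 05C38, 05C70.\par}

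{\small Keywords: Disjoint Cycles, Degree Conditions, Triangle-free Graphs.\par}

\section{Introduction}\label{sec:intro}

All graphs here are finite and simple. We write $|G|$, $\|G\|$ and $\delta(G)$ for the order, the number of edges and the minimum degree of a graph $G$. Given a positive integer $k$, the number of vertices of degree at least $2k$ is $h_k(G)$, and the number of degree at most $2k-2$ is $\ell_k(G)$. \emph{Disjoint} always means vertex-disjoint.

The best known degree condition for disjoint cycles is that of Corr\'adi and Hajnal.

\begin{thm}\cite{C-H}\label{thm:C-H}
For $k\geq1$, every graph $G$ with $|G|\geq 3k$ and $\delta(G)\geq 2k$ has $k$ disjoint cycles.
\end{thm}

Dirac and Erd\H{o}s showed that vertices of small degree may be allowed if those of large degree sufficiently outnumber them.

\begin{thm}\cite{D-E}\label{thm:D-E}
For $k\geq3$, every graph $G$ with $h_k(G)-\ell_k(G)\geq k^2+2k-4$ has $k$ disjoint cycles.
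\end{thm}

Kierstead, Kostochka and McConvey~\cite{KKM} lowered the required difference to $3k$, which is optimal because of $K_{3k-1}$. In a second paper they found the right difference for large graphs.

\begin{thm}\cite{KKM2}\label{thm:19k}
For $k\geq2$, every graph $G$ with $|G|\geq 19k$ and $h_k(G)-\ell_k(G)\geq 2k$ has $k$ disjoint cycles.
\end{thm}

Here $2k$ cannot be lowered. For $n\geq 4k$ the difference in $K_{2k-1,n-2k+1}$ is $2k-1$, and each cycle of this graph uses at least two vertices of the smaller side. The same authors asked whether $19k$ can be replaced by $4k+1$, which would be best possible. Gao~\cite{Gao} recently proved that it can.

Both known proofs of Theorem~\ref{thm:19k} are involved. The one in~\cite{KKM2} rearranges a family of triangles along the paths of an auxiliary digraph. It also relies on the main results of~\cite{KKM} and on the refinement of Theorem~\ref{thm:C-H} by Kierstead, Kostochka and Yeager~\cite{K-K-Y}. Gao's proof is a detailed exchange argument on families of cycles and paths. It uses maximum matchings in an auxiliary multigraph and Lov\'asz's description~\cite{Lo} of the graphs without two disjoint cycles.

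The purpose of this note is to prove Theorem~\ref{thm:19k} briefly and from first principles. The argument does not reach Gao's bound, but it gives a little more than Theorem~\ref{thm:19k}.

\begin{thm}\label{thm:main}
For $k\geq2$, every graph $G$ with $|G|\geq 18k$ and $h_k(G)-\ell_k(G)\geq 2k$ has $k$ disjoint cycles.
\end{thm}

The difficulty in an induction on $k$ is that deleting a triangle can cost a vertex three neighbors, while the degree thresholds fall by only two. We avoid it by measuring how far the degrees fall short of a target in total. Once superfluous edges are discarded, every triangle has two vertices of degree at most $2k$, so deleting it costs all but $4k$ of the vertices at most \emph{one} neighbor. We may therefore lower the target by just one for each triangle. The resulting surplus pays for the exceptional vertices, whichever triangles are chosen, and only the triangle-free case is left.

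Several ingredients come from earlier work. Reducing a counterexample by deletions and contractions is the approach of Dirac and Erd\H{o}s~\cite{D-E}, developed further in~\cite{KKM,KKM2}. For the target $2k$, our measure of shortfall is equivalent to Gao's function $f_k(G,S)$, and Gao also eliminates the vertices outside $S$ by a form of contraction~\cite{Gao}. The main new step is the slowly falling target in Lemma~\ref{lem:minimal}.

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:pre} treats the case $k=2$ and the triangle-free case, and then gives the reduction to the latter. The count that proves Theorem~\ref{thm:main} is in Section~\ref{sec:proof}.

\section{Notation}\label{sec:notation}

The degree of $v$ in $G$ is $d_G(v)$, or $d(v)$ if the graph is understood. The number of edges joining disjoint vertex sets $U$ and $U'$ is $\|U,U'\|$; a vertex or a subgraph may stand for the corresponding set. We put $z^+=\max\{z,0\}$. A graph $G'$ is \emph{smaller} than $G$ if $|G'|+\|G'\|<|G|+\|G\|$.

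Let $c(G)$ be the largest size of a family of disjoint cycles in $G$. Contracting an edge $xy$ of $G$ gives the simple graph $G/xy$. Disjoint cycles of a minor lift to disjoint cycles of the original graph, so neither deletion nor contraction increases $c$.

For a given $k$, a vertex $v$ of $G$ is \emph{high} if $d(v)\geq 2k$, \emph{middle} if $d(v)=2k-1$, and \emph{low} if $d(v)\leq 2k-2$. Its \emph{weight} $w_k(v,G)$ is $1$, $0$ or $-1$, respectively. For $U\subseteq V(G)$ put $w_k(U,G)=\sum_{v\in U}w_k(v,G)$, and let
\[
w_k(G)=w_k(V(G),G)=h_k(G)-\ell_k(G).
\]

\section{Preliminaries}\label{sec:pre}

We begin with the standard reductions (see~\cite{D-E,KKM}).

\begin{lem}\label{lem:reduce}
Let $k\geq 2$. None of the following operations decreases $w_k(G)$:
\begin{enumerate}
\item[(R1)] deleting a vertex of degree at most $1$;
\item[(R2)] contracting an edge $xy$ that lies in no triangle, where $2\leq d(x)\leq 2k-1$;
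\item[(R3)] deleting an edge whose ends both have degree greater than $2k$.
\end{enumerate}
Moreover,
\begin{enumerate}
\item[(R4)] deleting an arbitrary edge decreases $w_k(G)$ by at most $2$.
\end{enumerate}
\end{lem}

\begin{proof}
A vertex that loses one neighbor loses at most $1$ in weight, and loses nothing if its degree exceeded $2k$. This gives (R3) and (R4). It also gives (R1), since the deleted vertex has weight $-1$. In (R2), $x$ has weight at most $0$, the new vertex has degree $d(x)+d(y)-2\geq d(y)$, and no other degree changes.
\end{proof}

The next lemma settles the case $k=2$. It is a variant of~\cite[Lemma~3.2]{KKM}, where degrees are also summed over the forest left by a triangle.

\begin{lem}\label{lem:two}
If $w_2(G)\geq 4$ and $c(G)\leq 1$, then $|G|\leq 8$ and $G$ contains a triangle.
\end{lem}

\begin{proof}
Adding an edge between two components creates no cycle and lowers no weight, so assume $G$ is connected. Let $F$ be a smallest minor of $G$ with $w_2(F)\geq4$. We first show that $F=K_5$.

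By (R1), $\delta(F)\geq 2$, so $w_2(v,F)\leq d_F(v)-3$ for every $v\in V(F)$. Suppose $d_F(x)\leq 3$ for some $x$. By (R2), $x$ lies in a triangle $T=xyzx$, and by (R3) we may assume $d_F(y)\leq 4$. The graph $R=F-T$ is a forest since $c(F)\leq1$, and it is nonempty since $|F|\geq4$. The vertices $x$, $y$, $z$ have at most $1$, $2$, $|R|$ neighbors in $R$, respectively. Thus
\[
w_2(R,F)\leq 2\|R\|+\|T,R\|-3|R|\leq 2(|R|-1)+(|R|+3)-3|R|=1.
\]
As $w_2(T,F)\leq2$, this contradicts $w_2(F)\geq4$. So $\delta(F)\geq4$. Now $|F|=w_2(F)\leq5$ by (R4), and $F=K_5$.

Since $G$ is connected and has a $K_5$ minor, $V(G)$ can be partitioned into five connected parts, any two of which are joined by an edge. Any three parts together contain a cycle, so the other two induce a forest. Hence each part $U$ induces a tree and is left by exactly four edges, which gives $\sum_{v\in U}d_G(v)=2|U|+2$. Every vertex has $d_G(v)\geq1$, and so satisfies $3w_2(v,G)\leq 2d_G(v)-5$. Therefore
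\begin{equation}\label{eq:part}
3w_2(U,G)\leq 4-|U|.
\end{equation}
Summing over the parts yields $12\leq 20-|G|$, so $|G|\leq8$. By~\eqref{eq:part}, a part of positive weight is a single vertex. As $w_2(G)\geq 4$, there are at least four such parts, and they are pairwise adjacent.
\end{proof}

Triangle-free graphs need no assumption on their order. This fact is due to Kierstead, Kostochka and McConvey~\cite{KKM}. We prove it by the contraction argument of~\cite[Lemma~7.1]{KKM}, adding a last step that avoids any appeal to~\cite{C-H} or~\cite{K-K-Y}.

\begin{lem}\label{lem:free}
If $k\geq2$ and $G$ is a triangle-free graph with $w_k(G)\geq 2k$, then $c(G)\geq k$.
\end{lem}

\begin{proof}
Take a counterexample with $k$ least and, for this $k$, with $G$ smallest. By Lemma~\ref{lem:two}, $k\geq3$, and by (R1), $\delta(G)\geq2$.

Let $C$ be any $4$-cycle of $G$. A vertex $v\notin C$ has at most two neighbors on $C$, so $w_{k-1}(v,G-C)\geq w_k(v,G)$. Since $c(G-C)<k-1$, the choice of $k$ gives
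\begin{equation}\label{eq:C}
2k-3\geq w_{k-1}(G-C)\geq w_k(G)-w_k(C,G)\geq 2k-w_k(C,G).
\end{equation}
Thus $w_k(C,G)\geq3$. In other words,
\begin{equation}\label{eq:four}
\text{\em a $4$-cycle contains no low vertex and at most one middle vertex.}
\end{equation}

Every vertex $x$ that is not high lies on a $4$-cycle. Otherwise contracting an edge at $x$ creates no triangle, and by (R2) it gives a smaller counterexample. So by~\eqref{eq:four}, $G$ has no low vertices. The ends of an edge have disjoint neighborhoods, so $|G|\geq 4k-2$. By (R4), $h_k(G)=w_k(G)\leq 2k+1$. Hence $G$ has at least $2k-3\geq2$ middle vertices.

Let $x$ and $v$ be two of them, and let $C$ be a $4$-cycle through $x$. By~\eqref{eq:four}, $v\notin C$ and $w_k(C,G)=3$. If $v$ had two neighbors on $C$, they would be opposite on $C$. Then $v$ and an arc of $C$ between them containing $x$ would form a $4$-cycle violating~\eqref{eq:four}. So $\|v,C\|\leq1$, and $w_{k-1}(v,G-C)=1>w_k(v,G)$. Now the second inequality in~\eqref{eq:C} is strict, a contradiction.
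\end{proof}

It remains to remove the triangles. For a graph $F$, a set $B\subseteq V(F)$ and an integer $q$, the target degree, define the \emph{deficit}
\[
D_q(F,B)=|V(F)\smallsetminus B|+\sum_{v\in B}\bigl(q-d_F(v)\bigr)^+ .
\]
(In the notation of~\cite{Gao}, $f_k(F,B)=|B|-D_{2k}(F,B)$.)

\begin{lem}\label{lem:minimal}
Fix integers $k\geq2$ and $a$. Let an integer $t\geq0$, a graph $F$ and a set $B\subseteq V(F)$ be such that
\begin{enumerate}[(a)]
\item $c(F)<k-t$,
\item $|B|\geq a-3t$,
\item $D_{2k-t}(F,B)\leq a-2k+t(4k-t)$, and
\item $F$ is smallest among all triples $(t,F,B)$ with $t\geq 0$ that satisfy (a--c).
\end{enumerate}
Then
\begin{enumerate}[(i)]
\item every edge of $F$ has an end $v\in B$ with $d_F(v)\leq 2k-t$;
\item $F$ is triangle-free; and
\item $B=V(F)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $q=2k-t$. An edge violating (i) could be deleted without changing the deficit, contrary to (d).

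For (ii), suppose $T=xyzx$ is a triangle. By (i), two of its vertices, say $x$ and $y$, have degree at most $q$. Each $v\in B\smallsetminus T$ has $d_{F-T}(v)\geq d_F(v)-1-\|v,\{x,y\}\|$, and so
\[
\bigl(q-1-d_{F-T}(v)\bigr)^+\leq\bigl(q-d_F(v)\bigr)^+ +\|v,\{x,y\}\|.
\]
Each of $x$ and $y$ has at most $q-2$ neighbors outside $T$. Summing over $v$, we get
\[
D_{q-1}(F-T,B\smallsetminus T)\leq D_q(F,B)+2q-4.
\]
When $t$ is replaced by $t+1$, the right side of (c) grows by $4k-2t-1=2q-1$. Also $c(F-T)\leq c(F)-1$ and $|B\smallsetminus T|\geq|B|-3$. So $(t+1,F-T,B\smallsetminus T)$ satisfies (a--c), contrary to (d).

For (iii), suppose $x\in V(F)\smallsetminus B$. If $d_F(x)\leq1$, delete $x$. The first term of the deficit falls by $1$, and the sum grows by at most $1$. If $d_F(x)\geq2$, contract an edge $xy$ and give the new vertex the name $y$. By (ii), the degree of $y$ becomes $d_F(x)+d_F(y)-2\geq d_F(y)$, and no other degree changes. In both cases (a--c) still hold with the same $t$ and $B$, contrary to (d).
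\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Suppose that $|G|\geq18k$ and $w_k(G)\geq2k$, but $c(G)<k$. By Lemma~\ref{lem:two}, $k\geq3$. Let $G$ have $h$ high, $m$ middle and $\ell$ low vertices. Let $A$ be the set of its high and middle vertices, and put $a=|A|=h+m$. Then $2a\geq |G|+h-\ell\geq 20k$, so
\begin{equation}\label{eq:a}
a\geq 10k.
\end{equation}
Moreover,
\[
D_{2k}(G,A)=\ell+m=a-(h-\ell)\leq a-2k.
\]
Thus $(0,G,A)$ satisfies conditions (a--c) of Lemma~\ref{lem:minimal}, and we may choose $(t,F,B)$ satisfying (a--d). By that lemma, $F$ is triangle-free, $|F|\geq a-3t$, and
\begin{equation}\label{eq:D}
D:=\sum_{v\in V(F)}\bigl(2k-t-d_F(v)\bigr)^+\leq a-2k+t(4k-t).
\end{equation}
Put $r=k-t$. By (a), $c(F)<r$; in particular $r\geq1$. The target degree in~\eqref{eq:D} is $2k-t=2r+t$.

\medskip
\noindent\emph{Case 1:} $r=1$. Then $F$ is a forest and $t=k-1\geq2$. Hence
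\[
D\geq (t+2)|F|-2\|F\|\geq t|F|\geq t(a-3t).
\]
Comparing this with~\eqref{eq:D}, and using $2\leq t<k$, we obtain
\[
(t-1)a\leq 2t^2+4kt-2k<(6t-2)k\leq 10(t-1)k,
\]
which contradicts~\eqref{eq:a}.

\medskip
\noindent\emph{Case 2:} $r\geq2$. By Lemma~\ref{lem:free}, $w_r(F)\leq 2r-1$. A vertex $v$ with $w_r(v,F)=0$ contributes $t+1$ to $D$, and one with $w_r(v,F)=-1$ contributes at least $t+2$. So every vertex $v$ contributes at least $\frac{t+2}{2}\bigl(1-w_r(v,F)\bigr)$, and
\[
2D\geq(t+2)\bigl(|F|-w_r(F)\bigr)\geq(t+2)(a-3t-2r+1)=(t+2)(a-2k-t+1).
\]
By~\eqref{eq:D}, the left side is at most $2(a-2k)+2t(4k-t)$. Rearranging gives
\[
t(a-10k)\leq -t^2+t-2<0.
\]
Since $t\geq0$, this again contradicts~\eqref{eq:a}. \qed

\end{document}
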